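\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,fullpage}

\title{Pseudo-Telepathy for 2-to-1 Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nonlocal games, $d$-to-$1$ games, Grassmann graph, quantum chromatic number}
\subjclass[2020]{81P13; 68Q17; 05C15}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\pX}{\mathsf{X}}
\newcommand{\pY}{\mathsf{Y}}
\newcommand{\pZ}{\mathsf{Z}}

\begin{document}

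\begin{abstract}
We construct $2$-to-$1$ games of arbitrarily small classical value which have a perfect
finite-dimensional quantum strategy, with measurements commuting up to any prescribed distance in
the constraint graph. This proves Ciardo's pseudo-telepathy $d$-to-$1$ conjecture for every
$d\geq 2$, including the cases $d=2,3$ left open by Ciardo and Mottet. The questions of our games
are `subspaces of words' over many copies of a stretched magic square. As an application we obtain
quantum $4$-colourable graphs in which every independent set has arbitrarily small density.
\end{abstract}

\maketitle
\tableofcontents
\parskip 1ex

\section{Introduction}

This paper concerns the advantage which entanglement gives in two-player games whose constraints
are as close as possible to bijections. We construct games with $2$-to-$1$ constraints that
entangled players always win and that classical players almost never win. Moreover, the winning
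strategy `looks classical' on every ball of a given radius in the constraint graph.

Games with $d$-to-$1$ constraints were introduced by Khot \cite{Kh} in the study of hardness of
approximation. Such a game $\Phi$ consists of a finite bipartite graph, a probability distribution
on its edges, a finite set $A_v$ of labels for each vertex $v$ and, for each edge $xy$ with $x$ on
the left, a map $\pi_{xy}:A_x\to A_y$ all of whose fibres have $d$ elements. A labelling $(a_v)$
satisfies the edge $xy$ if $\pi_{xy}(a_x)=a_y$. The \emph{classical value} $\sat(\Phi)$ is the
largest probability with which a labelling satisfies a random edge. A \emph{quantum assignment}
attaches to each vertex a measurement, that is a family $(Q_{v,a})_{a\in A_v}$ of orthogonal
projections with sum $1$, on a fixed non-zero finite-dimensional Hilbert space. It is
\emph{perfect} if
\begin{equation}\label{perfect}
Q_{x,a}\,Q_{y,b}=0\qquad\text{for every edge $xy$ and all $a,b$ with $\pi_{xy}(a)\neq b$},
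\end{equation}
in which case it gives a winning strategy for players sharing a maximally entangled state. It is
\emph{$k$-compatible} if the measurements at any two vertices at distance at most $k$ commute.

Ciardo conjectured in \cite[Conj.~2]{Ci} that, for every $d\geq2$, $\varepsilon>0$ and $k$, some
$d$-to-$1$ game of classical value less than $\varepsilon$ has a perfect $k$-compatible quantum
assignment. He showed that any one value of $d$ would give graphs of quantum chromatic number $3$
and arbitrarily large chromatic number, answering a question of \cite{CMNSW}. He also proved that
the reduction of \cite{DKKMS} is quantum complete, and derived the conjecture from a hypothesis
on pseudo-telepathic XOR games. Recently Ciardo and Mottet \cite{CM} proved the conjecture for
$d\geq4$, which settled the question on chromatic numbers. They stretch the Mermin--Peres magic
square and pass it through a chain of reductions ending with that of Fei, Minzer and Wang. The
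latter produces $4$-to-$1$ constraints, so the cases $d=2,3$ remained open.

Here we prove the whole conjecture, by a direct construction. The range of $d$ is the largest
possible, since a $1$-to-$1$ game with a perfect quantum assignment has classical value $1$
(see Rem.~\ref{unique}).

\begin{mainthm}
For every $\varepsilon>0$ there is an integer $\ell$ with the following property. For all
$d\geq2$ and $k\geq1$ there is a $d$-to-$1$ game $\Phi$ with $\sat(\Phi)<\varepsilon$ which has a
perfect $k$-compatible quantum assignment. Its graph is simple, its edge distribution is uniform,
and its label sets have $d\,2^{\ell-1}$ elements on the left and $2^{\ell-1}$ on the right.
\end{mainthm}

We begin with $N$ disjoint copies of a stretched magic square and form words of length $n$ in
their variables. Each word $w$ carries an observable $O_w$. Certain sets $L$ of words are vector
spaces over $\F$, on which the observables multiply up to a sign. The ways of removing this sign,
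the `sections' $\sigma$ of $L$, are the outcomes of a measurement
\begin{equation}\tag{\ref{proj}}
Q_{L,\sigma}=\frac1{|L|}\sum_{w\in L}(-1)^{\sigma(w)}O_w\,.
\end{equation}
Restriction of sections from an $\ell$-dimensional space to a hyperplane is $2$-to-$1$. This
defines the \emph{subspace game} $\G(\ell,n,N)$, for which \eqref{proj} is a perfect quantum
assignment. In \S\ref{value} we show that its classical value is small for suitable $\ell$ and $n$,
\emph{uniformly in $N$}. The two external inputs are the expansion theorem for Grassmann graphs
\cite{KMS} and the parallel repetition theorem \cite{Raz}.

The assignment \eqref{proj} is not even $2$-compatible, however far the square is stretched.
Indeed, a subspace forgets everything about a coordinate in which all its words vanish, and its
neighbours may use anticommuting observables there. Our main observation is that the $N$ copies
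make such an event rare: the measurements at the ends of a random walk of length $j\leq k$ satisfy
\begin{equation}\tag{\ref{rare}}
\Pr\big[\text{the measurements at $v_0$ and $v_j$ do not commute}\big]\leq n/N\,.
\end{equation}
As $N$ may be chosen after $\ell$ and $n$, we can sample a sparse game from $\G(\ell,n,N)$ and cut
all the offending paths, at a constant cost in the classical value. This is done in
\S\ref{games}, where we also apply the result to quantum colourings.

The idea of stretching the magic square is taken from \cite{CM}. The subspace game is a variant of
the construction of \cite{KMS17,DKKMS}, and the bound on its classical value follows the strategy
of those papers. We prove that bound in full, since we need it for our variant and uniformly in $N$.

\subsubsection*{Notation}
Apart from Hilbert spaces and spaces of real functions, vector spaces are over $\F$. The dual of
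$W$ is $W^*$, and $B^\perp\subseteq W^*$ is the annihilator of a subspace $B$. Random choices from
a finite set are uniform unless stated otherwise, and $[n]=\{1,\dots,n\}$. We use twice the identity
\begin{equation}\label{poisson}
\E_{y\in B}\,f(y)=\sum_{\theta\in B^\perp}\E_{y\in W}\,f(y)(-1)^{\theta(y)}\,,
\end{equation}
valid for every real function $f$ on $W$.

\section{The classical Grassmann test}

The Grassmann graph $\Gr(W,\ell)$ has as vertices the $\ell$-dimensional subspaces of $W$, two of
them being adjacent when their intersection has dimension $\ell-1$. For subspaces
$A\subseteq B\subseteq W$ we write $\Gr[A,B]$ for the set of vertices $L$ with
$A\subseteq L\subseteq B$. The following is the main theorem of Khot, Minzer and Safra \cite{KMS}.

\begin{thm}\label{kms}
For every $0<\eta<1$ there are $\xi>0$ and an integer $r\geq0$ such that the following holds for
all sufficiently large $\ell$ and all $W$ of dimension sufficiently large in terms of $\ell$. Let
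$S\subseteq\Gr(W,\ell)$ be non-empty, and suppose that a random neighbour of a random element of
$S$ lies in $S$ with probability at least $\eta$. Then there are $A\subseteq B\subseteq W$ with
$\dim A+\operatorname{codim}B\leq r$ such that $S$ contains at least a fraction $\xi$ of
$\Gr[A,B]$.
\end{thm}

A \emph{table} is a choice of linear functionals $f_L\in L^*$ and $f_H\in H^*$ for all
$L\in\Gr(W,\ell)$ and $H\in\Gr(W,\ell-1)$. The Grassmann test picks a random pair $H\subset L$ and
accepts if $f_L|_H=f_H$. For $a=(a_1,\dots,a_{\ell-1})\in W^{\ell-1}$ and $y\in W$, put
$$
F(a,y):=\begin{cases}
(-1)^{f_L(y)} & \text{if $a_1,\dots,a_{\ell-1},y$ are independent, with span $L$},\\
0 & \text{if they are dependent}.
\end{cases}
$$
We need Thm.~\ref{kms} only through the following consequence.

\begin{prop}\label{inverse}
For every $0<\delta\leq1$ and every sufficiently large $\ell$ there are $\gamma>0$ and $D_0$ with
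the following property. If $\dim W\geq D_0$ and a table is accepted with probability at least
$\delta$, then
$$
\E_{a\in W^{\ell-1}}\ \max_{\varphi\in W^*}\ \Big|\E_{y\in W}\,F(a,y)(-1)^{\varphi(y)}\Big|
\ \geq\ \gamma\,.
$$
\end{prop}

\begin{proof}
See App.~\ref{app-inverse}.
\end{proof}

\section{Stretched magic squares}

In this section we set up the system of equations on which the games are built, and then the
vector spaces which will serve as questions. An integer $k\geq1$ is fixed throughout.

\subsection{Points and lines}
With $\pX,\pY,\pZ$ the Pauli matrices, the magic square of \cite{Me,Pe} is the array
$$
\begin{array}{ccc}
\pX\otimes1 & 1\otimes\pX & \pX\otimes\pX\\
1\otimes\pZ & \pZ\otimes1 & \pZ\otimes\pZ\\
\pX\otimes\pZ & \pZ\otimes\pX & \pY\otimes\pY
\end{array}
$$
of self-adjoint unitaries on $\C^4$. The entries of each row and of each column commute. Their
product is $1$, except in the third column, where it is $-1$. We regard the rows and columns as
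the vertices of $K_{3,3}$ and the entries as its edges.

We stretch the square as in \cite{CM}, but with a different gadget, because we need the resulting
graph to be simple. A \emph{diamond} is the graph with vertices $s,u,v,t$ and edges
$su,sv,uv,ut,vt$. Replace each edge of $K_{3,3}$ by a \emph{chain} of $k$ diamonds, with connecting
edges from the row vertex to $s_1$, from $t_i$ to $s_{i+1}$, and from $t_k$ to the column vertex.
This gives a simple cubic graph $\Gamma$. If the original edge carried the operator $O$, put $O$
on the connecting edges and on all $s_iu_i$ and $u_it_i$, and put $1$ on the other edges of the
chain.

Now take $N$ disjoint copies of $\Gamma$, letting the operators of the $j$-th copy act on the
$j$-th factor of $(\C^4)^{\otimes N}$. We call the edges of this graph \emph{points} and its
vertices \emph{lines}, a line being identified with the set of three points incident to it. A
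\emph{cell} is a point or a line. Since the graph is simple, two distinct points lie on at most one
line. Each point $p$ carries a self-adjoint unitary $O_p$. On a line $e=\{p,q,r\}$ these commute,
and
\begin{equation}\label{line}
O_pO_qO_r=(-1)^{b_e}\,,
\end{equation}
where $b_e=1$ if $e$ is a copy of the third column and $b_e=0$ otherwise.

\begin{prop}\label{local}
If two cells are at distance at most $k$ in the incidence graph of points and lines, then the
operators carried by their points all commute.
\end{prop}

\begin{proof}
Two vertices of $K_{3,3}$ are now at distance more than $k$, so a path of length at most $k$ meets
at most one of them. All the points concerned therefore lie in one chain, or in the three chains
leaving one vertex of $K_{3,3}$. Their operators are $1$ or belong to a single row or column.
\end{proof}

In the \emph{line--point game}, the first player gets a random line $e=\{p,q,r\}$ and returns a
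solution over $\F$ of $x_p+x_q+x_r=b_e$. The second gets a random point of $e$ and returns a bit.
They win if they agree at that point. For $N=1$ the sum of all the equations reads $0=1$, so the
classical value is less than $1$. Let $\omega_m$ be the classical value of $m$ independent rounds
of this game played in parallel, all of which must be won. Raz's theorem \cite{Raz} says that, for
any finite two-player game of value less than $1$, this quantity decays exponentially. In particular
\begin{equation}\label{raz}
\lim_{m\to\infty}\omega_m=0\,.
\end{equation}
For general $N$ the repeated game still has value at most $\omega_m$, as one sees by conditioning
on the copy used in each round. Allowing the players to use randomness does not change this bound.

\subsection{Words, subspaces and sections}
Let $\Omega$ consist of the points and of an extra symbol $0$. For a line $e=\{p,q,r\}$, make
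$W_e:=\{0,p,q,r\}$ into a two-dimensional vector space with zero element $0$, so that $p+q=r$. For
a point $p$, put $W_p:=\{0,p\}$. For $w,w'\in W_e$ define
$$
\beta(w,w'):=\begin{cases} b_e & \text{if $w,w'$ are distinct points},\\ 0&\text{otherwise}.\end{cases}
$$
Neither $w+w'$ nor $\beta(w,w')$ depends on the choice of $e$, since two distinct points lie on at
most one line.

A \emph{word} is an element of $\Omega^n$. For a tuple $c=(c_1,\dots,c_n)$ of cells, put
$$
W_c:=W_{c_1}\times\dots\times W_{c_n}\subseteq\Omega^n\,,\qquad
\beta(w,w'):=\sum_i\beta(w_i,w'_i)\quad\text{for } w,w'\in W_c\,.
$$

\begin{defi}
A \emph{subspace} is a subset $L\subseteq\Omega^n$ which is a linear subspace of some $W_c$. A
\emph{section} of $L$ is a function $\sigma:L\to\F$ such that
$$
\sigma(w)+\sigma(w')+\sigma(w+w')=\beta(w,w')\qquad\text{for all } w,w'\in L\,.
$$
The set of sections is denoted by $\Sigma(L)$.
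\end{defi}

The tuple $c$ is not part of the data. The linear structure of $L$ and its sections depend only
on the set of words $L$.

\begin{prop}\label{sections}
The set $\Sigma(L)$ is a non-empty affine space over $L^*$. For a hyperplane $H\subset L$, the
restriction $\Sigma(L)\to\Sigma(H)$ is $2$-to-$1$. The sections of $W_c$ are the functions
$h(w)=\sum_ih_i(w_i)$ with $h_i\in\Sigma(W_{c_i})$.
\end{prop}

\begin{proof}
A section vanishes at $0$. Thus the sections of $W_e$ are the four solutions of the equation of
$e$, and those of $W_p$ are the two values of $x_p$. The functions $\sum_ih_i(w_i)$ are sections of
$W_c$, and restrict to sections of its subspaces. Given one section $\sigma$ of $L$, a function
$\sigma'$ is a section exactly when $\sigma+\sigma'$ is linear. This proves the first claim. The
second follows since $L^*\to H^*$ is $2$-to-$1$, and the third follows by counting.
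\end{proof}

\section{Subspace games}

We can now define our basic games. They have a natural perfect quantum assignment, and we
estimate how far it is from being $k$-compatible.

\subsection{The games and their measurements}
Let $\ell\geq2$ and $n\geq\ell$.

\begin{defi}
The \emph{subspace game} $\G=\G(\ell,n,N)$ has as left vertices the subspaces of dimension $\ell$
in $\Omega^n$, and as right vertices those of dimension $\ell-1$. A random edge $(L,H)$ is obtained
by choosing a tuple $U=(U_1,\dots,U_n)$ of independent random lines, then a random
$\ell$-dimensional $L\subseteq W_U$, then a random hyperplane $H\subset L$. The labels of a vertex
are its sections, and the constraint on $(L,H)$ is the restriction map.
\end{defi}

By Prop.~\ref{sections} this is a $2$-to-$1$ game. Put $O_0:=1$ and, for a word $w$, let
$O_w:=O_{w_1}\otimes\dots\otimes O_{w_n}$. For a subspace $L$ and $\sigma\in\Sigma(L)$, define
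\begin{equation}\label{proj}
Q_{L,\sigma}=\frac1{|L|}\sum_{w\in L}(-1)^{\sigma(w)}O_w\,.
\end{equation}

\begin{prop}\label{complete}
The operators \eqref{proj} form a perfect quantum assignment for $\G$.
\end{prop}

\begin{proof}
By \eqref{line} we have $O_wO_{w'}=(-1)^{\beta(w,w')}O_{w+w'}$ for $w,w'\in L$. Hence
$w\mapsto(-1)^{\sigma(w)}O_w$ is a unitary representation of the group $L$. Its isotypic projections
are the $Q_{L,\sigma+\theta}$ with $\theta\in L^*$, so these form a measurement. On the range of
$Q_{L,\sigma}$ each $O_w$ with $w\in L$ acts as $(-1)^{\sigma(w)}$. If $\tau\in\Sigma(H)$ differs
from $\sigma$ at some $w\in H\subset L$, then the ranges of $Q_{L,\sigma}$ and $Q_{H,\tau}$ lie in
different eigenspaces of $O_w$. This gives \eqref{perfect}.
\end{proof}

\begin{exa}
This assignment is never $2$-compatible. Take a right vertex $H$ all of whose words have first
letter $0$, and take points $p,p'$ with $O_pO_{p'}=-O_{p'}O_p$. The words $w=(p,0,\dots,0)$ and
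$w'=(p',0,\dots,0)$ span with $H$ two neighbours $L,L'$ of $H$. The operators $O_w$ and $O_{w'}$
anticommute, and they are linear combinations of the projections at $L$ and at $L'$ respectively.
\end{exa}

\subsection{Commutation along random walks}
By a \emph{random walk} in $\G$ we mean the Markov chain $v_0,v_1,\dots$ in which $v_0$ is the left
end, or the right end, of a random edge, and $v_{t+1}$ is the other end of a random edge conditioned
to contain $v_t$.

\begin{prop}\label{walk}
For a random walk in $\G(\ell,n,N)$ and every $j\leq k$, one has
\begin{equation}\label{rare}
\Pr\big[\text{the measurements at $v_0$ and $v_j$ do not commute}\big]\leq n/N\,.
\end{equation}
\end{prop}

\begin{proof}
For a subspace $v$, let $v^{(i)}\subseteq\Omega$ be the set of $i$-th letters of its words. It is
either $\{0\}$ or $W_c$ for a unique cell $c$. Say that the coordinate $i$ \emph{clashes} if $O_p$
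and $O_{p'}$ fail to commute for some $p\in v_0^{(i)}$ and $p'\in v_j^{(i)}$. If no coordinate
clashes, then $O_w$ and $O_{w'}$ commute for all $w\in v_0$ and $w'\in v_j$, and so do the two
measurements. It suffices to show that a given $i$ clashes with probability at most $1/N$.

Suppose first that $v_t^{(i)}\neq\{0\}$ for all $t\leq j$, and write $v_t^{(i)}=W_{c_t}$. Of two
consecutive subspaces in the walk, one contains the other. Hence $c_t$ and $c_{t+1}$ are equal or
incident, and by Prop.~\ref{local} the coordinate $i$ does not clash.

Otherwise let $t\leq j$ be the first time at which $v_t^{(i)}=\{0\}$, and condition on $t$ and on
$v_0,\dots,v_t$. A clash requires that $v_0^{(i)}$ and $v_j^{(i)}$ come from cells in the same copy
of $\Gamma$, because operators from different copies commute. The symmetric group $S_N$ acts on
words by permuting the copies in the $i$-th letter only. This action preserves the edge distribution
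of $\G$, and it fixes $v_t$. By the Markov property the conditional law of $v_j$ is
$S_N$-invariant. So $v_j^{(i)}$ comes from any prescribed copy with probability at most $1/N$.
\end{proof}

\section{The classical value of subspace games}\label{value}

Through Prop.~\ref{inverse}, a good labelling of $\G$ yields functions on words which correlate with
a section of $W_U$ for many $U$. We first show that such functions do not exist, and then compare
the two statements.

\subsection{Correlation with sections}
For $g:\Omega^s\to[-1,1]$, a tuple $c$ of $s$ cells and $h\in\Sigma(W_c)$, put
$$
\widehat g_c(h):=\E_{y\in W_c}\,g(y)(-1)^{h(y)}\,.
$$
The functions $(-1)^h$ are the characters of $W_c$ multiplied by one fixed function with values
$\pm1$. They form an orthonormal basis, so
\begin{equation}\label{parseval}
\sum_{h\in\Sigma(W_c)}\widehat g_c(h)^2\leq1\,.
\end{equation}
With $U$ a tuple of $s$ independent random lines, define
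$$
\rho(s):=\sup_{N,\,g}\ \E_U\max_{h\in\Sigma(W_U)}|\widehat g_U(h)|\ \in[0,1]\,,\qquad \rho(0):=1\,.
$$
The next proof combines Fourier sampling, as in \cite{Ha}, with the device of projecting only a
few coordinates, as in \cite{KP,KMS17}.

\begin{prop}\label{decay}
For $1\leq m\leq s$ one has $\rho(s)\leq\sqrt{\omega_m}+\sqrt{2^mm/s}$. In particular
$\rho(s)\to0$ as $s\to\infty$.
\end{prop}

\begin{proof}
Fix $N$ and $g$, and for each $U$ fix a section $h_U$ attaining the maximum. Choose $U$ at random,
then an $m$-element set $I\subseteq[s]$, then a point $p_i\in U_i$ for each $i\in I$. Let $V$ be the
tuple of cells with $V_i=p_i$ for $i\in I$ and $V_i=U_i$ for $i\notin I$. Then $W_V$ has codimension
$m$ in $W_U$. Write $h_{U,V}$ for the restriction of $h_U$ to $W_V$. By \eqref{poisson},
$$
\widehat g_V(h_{U,V})-\widehat g_U(h_U)=\sum_{0\neq\theta\in W_V^\perp}\widehat g_U(h_U+\theta)\,.
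$$
A non-zero $\theta\in W_U^*$ is non-zero on some factor $W_{U_i}$, and it can vanish on $W_V$ only
if $i\in I$. This has probability $m/s$. By the Cauchy--Schwarz inequality and \eqref{parseval}, for
every $U$ we get
\begin{equation}\label{smooth}
\E_V\big(\widehat g_V(h_{U,V})-\widehat g_U(h_U)\big)^2
\leq 2^m\sum_{\theta\neq0}\widehat g_U(h_U+\theta)^2\,\Pr_V[\theta\in W_V^\perp]
\leq\frac{2^mm}{s}\,.
\end{equation}

Next we give a strategy for $m$ parallel rounds of the line--point game. Using shared randomness,
the players choose $I$ and the lines $U_i$ for $i\notin I$. They insert their questions, in order, at
the positions in $I$. The first player then knows $U$, the second knows $V$, and the pair $(U,V)$
has the law described above. The first player returns the components of $h_U$ at the positions in
$I$. The second draws a section of $W_V$, each $h$ having probability at least $\widehat g_V(h)^2$,
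and returns its components at the positions in $I$. Such a law exists by \eqref{parseval}. They win
whenever the section drawn is $h_{U,V}$, so
$$
\E_{U,V}\,\widehat g_V(h_{U,V})^2\leq\omega_m\,.
$$
Together with \eqref{smooth}, this gives the stated inequality. For the limit, let $s\to\infty$ and
then $m\to\infty$, using \eqref{raz}.
\end{proof}

\subsection{Bounding the value}

\begin{thm}\label{sound}
Let $0<\varepsilon\leq1$ and let $\ell$ be sufficiently large in terms of $\varepsilon$ alone. For
every $k\geq1$ there is $n\geq\ell$ such that
$$
\sat\big(\G(\ell,n,N)\big)<\varepsilon\qquad\text{for all } N\geq1\,.
$$
\end{thm}

\begin{proof}
Take $\ell,\gamma,D_0$ as in Prop.~\ref{inverse} for $\delta=\varepsilon/2$, and let
$n\geq\max(\ell,D_0)$. Suppose that, for some $N$, a labelling $(\sigma_L),(\tau_H)$ has value at
least $\varepsilon$. For words $a=(a_1,\dots,a_{\ell-1})$ and $y$, put
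$$
G(a,y):=\begin{cases}
(-1)^{\sigma_L(y)} & \text{if $a_1,\dots,a_{\ell-1},y$ form a basis of a subspace $L$},\\
0 & \text{otherwise}.
\end{cases}
$$
This is a function of the words alone. With $U$ random and $a$ random in $W_U^{\ell-1}$, consider
$$
\Theta:=\E_{U,a}\ \max_{h\in\Sigma(W_U)}\Big|\E_{y\in W_U}\,G(a,y)(-1)^{h(y)}\Big|\,.
$$

For at least a fraction $\varepsilon/2$ of the tuples $U$, the labelling satisfies a random edge
inside $W_U$ with probability at least $\varepsilon/2$. For such a $U$, fix $z\in\Sigma(W_U)$. Then
$f_L:=\sigma_L+z|_L$ and $f_H:=\tau_H+z|_H$ form a table on $W_U$ which is accepted with probability
at least $\varepsilon/2$. Its function $F$ satisfies
$F(a,y)(-1)^{\varphi(y)}=G(a,y)(-1)^{(z+\varphi)(y)}$, and $z+\varphi$ is a section. Hence
Prop.~\ref{inverse} gives
\begin{equation}\label{lower}
\Theta\geq\varepsilon\gamma/2\,.
\end{equation}

For an upper bound, let $J\subseteq[n]$ be the set of positions at which all the words of $a$ have
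the letter $0$. The data at different positions are independent, and the event $i\in J$ has
probability $4^{1-\ell}$ whatever the line $U_i$ is. Condition on $a$ and on the $U_i$ with
$i\notin J$. The tuple $U_J=(U_i)_{i\in J}$ then still consists of independent random lines. Write
$y=(y',y'')$, where $y'$ is the part of $y$ at the positions in $J$. By Prop.~\ref{sections} every
section has the form $h(y)=h'(y')+h''(y'')$, and therefore
$$
\max_h\Big|\E_y\,G(a,y)(-1)^{h(y)}\Big|\leq
\E_{y''}\ \max_{h'\in\Sigma(W_{U_J})}\Big|\E_{y'\in W_{U_J}}\,G\big(a,(y',y'')\big)(-1)^{h'(y')}\Big|\,.
$$
Neither the law of $y''$ nor the function $y'\mapsto G(a,(y',y''))$ on $\Omega^J$ depends on $U_J$.
So the average of the right-hand side over $U_J$ is at most $\rho(|J|)$, and
\begin{equation}\label{upper}
\Theta\leq\E\,\rho(|J|)\,.
\end{equation}
Here $|J|$ is binomial with parameters $n$ and $4^{1-\ell}$. The right-hand side of \eqref{upper}
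does not involve $N$, and by Prop.~\ref{decay} it tends to $0$ as $n\to\infty$. For large $n$ this
contradicts \eqref{lower}.
\end{proof}

\section{Pseudo-telepathic $d$-to-$1$ games}\label{games}

We now combine Prop.~\ref{walk} with Thm.~\ref{sound}. Cloning vertices and sampling edges is a
standard way to make a constraint problem sparse (\textit{cf}. \cite{Tr}). Here it serves to turn
commutation along most short paths into commutation along all of them. To pass from $2$ to a larger
$d$ we pad with dummy labels; padding is also used in \cite{CM}, following Fei, Minzer and Wang.

\begin{thm}\label{main}
For every $\varepsilon>0$ there is an integer $\ell$ with the following property. For all
$d\geq2$ and $k\geq1$ there is a $d$-to-$1$ game $\Phi$ with $\sat(\Phi)<\varepsilon$ which has a
perfect $k$-compatible quantum assignment. Its graph is simple, its edge distribution is uniform,
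and its label sets have $d\,2^{\ell-1}$ elements on the left and $2^{\ell-1}$ on the right.
\end{thm}

\begin{proof}
We may assume $\varepsilon\leq1$. Put $\zeta:=\varepsilon/10$. Choose $\ell$ so large that
Thm.~\ref{sound} applies with $\zeta/2$ in place of $\varepsilon$, and that $\kappa:=2^{\ell-1}$
satisfies $1/\kappa\leq\zeta/2$. Given $k$, let $n$ be as in that theorem. Given $d$, choose
integers $\Delta$ and then $N$ with
\begin{equation}\label{param}
\zeta\Delta/3\geq1+\ln(d\kappa^2)\,,\qquad N\geq32\,k\,n\,\Delta^k\,.
\end{equation}
The game $\G=\G(\ell,n,N)$ has $\sat(\G)<\zeta/2$. Let $\lambda$ be its edge distribution, with left
and right marginals $\mu$ and $\nu$. These take positive rational values.

\smallskip\noindent\emph{Sampling.}
Let $M$ be a large integer such that all the $M\mu(L)$ and $M\nu(H)$ are integers. Replace each left
vertex $L$ by $M\mu(L)$ clones and each right vertex $H$ by $M\nu(H)$ clones, so that there are $M$
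clones on each side. Independently for all pairs, join a clone $x$ of $L$ to a clone $y$ of $H$ with
probability
$$
p_{xy}:=\frac{\Delta\,\lambda(L,H)}{M\mu(L)\nu(H)}\,,
$$
which is at most $1$ for large $M$. Summing $p_{xy}/\Delta$ over the clones $y$ of $H$ gives
$\lambda(L,H)/\mu(L)$, and summing over the clones $x$ of $L$ gives $\lambda(L,H)/\nu(H)$. Thus the
matrix $(p_{xy}/\Delta)$ is doubly stochastic. The walk on clones which it defines, started at a
random clone on either side, projects to a random walk in $\G$.

A clone of $H$ has the label set $\Sigma(H)$, which we enumerate by $\Z/\kappa\Z$. A clone of $L$
has the labels in $\Sigma(L)$ and the dummy labels $(i,u)$, with $1\leq i\leq d-2$ and
$u\in\Z/\kappa\Z$. For each sampled edge choose an independent random $z_{xy}\in\Z/\kappa\Z$. Let
$\pi_{xy}$ be restriction on $\Sigma(L)$, and let it send $(i,u)$ to the section numbered
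$u+z_{xy}$. This map is $d$-to-$1$. Give each clone the measurement \eqref{proj} of its original,
with the zero projection on dummy labels. By Prop.~\ref{complete} this assignment is perfect, and it
stays so if edges are deleted.

\smallskip\noindent\emph{Satisfied edges.}
Fix a labelling of the clones. The number of sampled edges which it satisfies is a sum of
independent indicator variables. A left clone with a dummy label contributes $\Delta/\kappa$ to the
mean. To bound the remaining contribution, replace the dummy labels by arbitrary sections. The sum
of $p_{xy}$ over the satisfied pairs is then $\Delta M$ times the expected value of the labelling of
$\G$ in which each vertex independently copies the label of a random clone. So the mean is at most
$$
\Delta M\big(\sat(\G)+1/\kappa\big)\leq\zeta\Delta M\,.
$$
By Chernoff's bound, the labelling satisfies $2\zeta\Delta M$ or more edges with probability at most
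$e^{-\zeta\Delta M/3}$. There are $(d\kappa^2)^M$ labellings. By \eqref{param}, with probability at
least $1-e^{-M}$ every labelling satisfies fewer than $2\zeta\Delta M$ edges. The total number of
edges has mean $\Delta M$, and it is at least $\Delta M/2$ with probability at least
$1-e^{-\Delta M/8}$.

\smallskip\noindent\emph{Bad paths.}
Call a path $x_0,\dots,x_j$ in the sampled graph \emph{bad} if its vertices are distinct,
$1\leq j\leq k$, and the measurements at its ends do not commute. The edges of such a path are
distinct, so it is present with probability equal to the product of the corresponding $p_{xy}$. We
sum these products over all sequences with non-commuting ends, starting on either side. By
Prop.~\ref{walk} and \eqref{param}, the expected number of bad paths is at most
$$
\sum_{j=1}^k2M\Delta^j\,\frac nN\leq\frac{\Delta M}{16}\,.
$$
With probability at least $3/4$ there are at most $\Delta M/4$ of them.

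For large $M$ the three events above occur together; fix such an outcome. Delete one edge from each
bad path, discard isolated vertices, and let $\Phi$ be the resulting game with the uniform
distribution on its edges. No bad path survives, so the quantum assignment is $k$-compatible. At
least $\Delta M/4$ edges survive, so $\sat(\Phi)\leq8\zeta<\varepsilon$.
\end{proof}

\begin{exa}
For $d=2$ there are no dummy labels. The label sets are affine spaces over $\F$ of dimensions $\ell$
and $\ell-1$, and each constraint is an affine surjection. Each measurement is the joint measurement
of commuting Pauli operators on $2nN$ qubits.
\end{exa}

\begin{rem}\label{unique}
The theorem fails for $d=1$. In that case \eqref{perfect} gives
$Q_{x,a}=Q_{x,a}Q_{y,\pi_{xy}(a)}=Q_{y,\pi_{xy}(a)}$, so all the vertices of a connected component
carry the same non-zero projections. Choose one of these in each component, and give every vertex
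the unique label to which it is attached. This labelling satisfies all the edges.
\end{rem}

We end with the application to colourings. A \emph{quantum $c$-colouring} of a graph is a family of
measurements $(P_{v,i})_{i\in[c]}$ on a non-zero finite-dimensional Hilbert space, with
$P_{v,i}P_{v',i}=0$ for adjacent $v,v'$. Compatibility is defined as for games. We use the reduction
of Dinur, Mossel and Regev \cite{DMR}, whose use with quantum assignments is due to \cite{Ci}. This
route gives $2d$ colours from $d$-to-$1$ games, hence eight colours from the games of \cite{CM}.

\begin{thm}\label{colour}
For all $\delta>0$ and $k\geq1$ there is a finite graph with a $k$-compatible quantum
$4$-colouring in which every independent set contains less than a fraction $\delta$ of the vertices.
\end{thm}

\begin{proof}
Let $t$ be the constant of Prop.~\ref{lists} in App.~\ref{app-lists} for the density $\delta/2$. Take
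a $2$-to-$1$ game $\Phi$ as in Thm.~\ref{main}, with $\sat(\Phi)<\delta/(2t^2)$ and with a perfect
$2k$-compatible assignment $Q$. The vertices of our graph are the pairs $(e,s)$, where $e$ is an
edge of $\Phi$, with left end $x$, and $s\in[4]^{A_x}$. Join $(e,s)$ to $(e',s')$ if the left ends
$x,x'$, possibly equal, have a common neighbour $y$ such that
$$
s(a)\neq s'(a')\qquad\text{whenever}\quad\pi_{xy}(a)=\pi_{x'y}(a')\,.
$$
Taking $a=a'$ shows that there are no loops.

Put $P_{(e,s),i}:=\sum_{a:\,s(a)=i}Q_{x,a}$. For adjacent vertices, $P_{(e,s),i}P_{(e',s'),i}$ is a
sum of terms $Q_{x,a}Q_{x',a'}$ for which $b=\pi_{xy}(a)$ and $b'=\pi_{x'y}(a')$ differ. By
\eqref{perfect} such a term equals $Q_{x,a}Q_{y,b}Q_{y,b'}Q_{x',a'}=0$. So $P$ is a quantum
$4$-colouring. It is $k$-compatible, since vertices at distance at most $k$ have left ends at
distance at most $2k$ in $\Phi$.

Suppose that $S$ is an independent set of density at least $\delta$. Let $S_x\subseteq[4]^{A_x}$
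consist of those $s$ for which $(e,s)\in S$ for some edge $e$ at $x$. Call $x$ \emph{heavy} if $S_x$
has density at least $\delta/2$. At least a fraction $\delta/2$ of the edges of $\Phi$ have a heavy
left end. By Prop.~\ref{lists}, for any two heavy neighbours $x,x'$ of $y$, possibly equal, the lists
$\Lambda(S_x)$ and $\Lambda(S_{x'})$ have intersecting images in $A_y$. Label each heavy $x$ by a
random element of its list. For each $y$ with a heavy neighbour, fix one such neighbour and label $y$
by the image of an independent random element of its list. Label the other vertices arbitrarily. Each
edge with a heavy left end is satisfied with probability at least $1/t^2$, which contradicts the
choice of $\Phi$.
\end{proof}

\section{Concluding remarks and open questions}

Thm.~\ref{main} and Rem.~\ref{unique} determine the values of $d$ for which $d$-to-$1$ games show
this strong form of pseudo-telepathy: they are exactly the $d\geq2$. The size of the label sets does
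not depend on the radius of compatibility.

We have not tried to optimize the number of questions or the dimension $4^{nN}$ of the Hilbert
space, and it would be interesting to know how small they can be. Two further questions are not
answered by our method. The first is whether three colours suffice in Thm.~\ref{colour}. The second is
whether the games can be made \emph{rich} in the sense of \cite{BKM}, so that a random constraint at a
left vertex pairs its labels uniformly at random. In our games the labels are always paired by a
translation.

\appendix

\section{From agreement to correlation}\label{app-inverse}

Here we prove Prop.~\ref{inverse}. The passage from a table to a non-expanding set by means of a
random functional is due to Barak, Kothari and Steurer \cite{BKS}.

Let $r,\xi$ be given by Thm.~\ref{kms} for $\eta=\delta^2/8$. Take $\ell>r$ so large that the theorem
applies and that $1/(2^{\ell-r}-1)\leq\xi/2$. Throughout, $\dim W$ is large in terms of $\ell$ and
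$\delta$. Call an $r$-dimensional subspace $A\subseteq W$ \emph{good} if there are $B\supseteq A$ of
codimension at most $r$ and $\varphi\in W^*$ such that $f_L=\varphi|_L$ for at least a fraction $\xi$
of the $L\in\Gr[A,B]$.

\subsection{Counting good subspaces}
Choose $H$ at random, and then $L,L'\supset H$ independently. By the Cauchy--Schwarz inequality,
$f_L$ and $f_{L'}$ both restrict to $f_H$ with probability at least $\delta^2$. The event $L=L'$ has
probability at most $\delta^2/2$ for large $\dim W$, and on its complement $(L,L')$ is a random
ordered edge of $\Gr(W,\ell)$. So at least a fraction $\delta^2/2$ of the edges are
\emph{consistent}, meaning that $f_L$ and $f_{L'}$ agree on $L\cap L'$.

Let $R$ be the set of vertices containing a good subspace. We claim that $R$ has density more than
$\delta^2/8$. If not, at least a fraction $\delta^2/4$ of the edges are consistent and have both ends
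outside $R$. For $\varphi\in W^*$ put
$$
S_\varphi:=\{L\notin R: f_L=\varphi|_L\}\,.
$$
On a consistent edge, $f_L$ and $f_{L'}$ extend uniquely to a functional on $L+L'$, which has
dimension $\ell+1$. Hence, for a random $\varphi$ and a random edge $(L,L')$,
$$
\E_\varphi\Pr[L,L'\in S_\varphi]\ \geq\ \frac{\delta^2}4\,2^{-\ell-1}\ =\ \eta\,2^{-\ell}
\ \geq\ \eta\ \E_\varphi\Pr[L\in S_\varphi]\,.
$$
The left-hand side is positive, so some non-empty $S_\varphi$ satisfies the hypothesis of
Thm.~\ref{kms}. It thus has density at least $\xi$ in some $\Gr[A_0,B]$ with
$\dim A_0+\operatorname{codim}B\leq r$. Choosing a random $r$-dimensional $A$ with
$A_0\subseteq A\subseteq B$, and then a random element of $\Gr[A,B]$, gives a random element of
$\Gr[A_0,B]$. So $S_\varphi$ has density at least $\xi$ in $\Gr[A,B]$ for some such $A$. This $A$ is
good, whence $\Gr[A,B]\subseteq R$. But $S_\varphi$ is disjoint from $R$, and the contradiction proves
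the claim.

A vertex has at most $2^{r\ell}$ subspaces of dimension $r$, and a random such subspace of a random
vertex is uniformly distributed. Therefore the good subspaces make up at least a fraction
$\delta^2\,2^{-r\ell}/8$ of all the $r$-dimensional ones. For large $\dim W$ it follows that
\begin{equation}\label{good}
\Pr_{a_1,\dots,a_r\in W}\big[\text{$a_1,\dots,a_r$ form a basis of a good subspace}\big]
\geq\frac{\delta^2\,2^{-r\ell}}{16}\,.
\end{equation}

\subsection{Proof of Prop.~\ref{inverse}}
Fix a basis $a_1,\dots,a_r$ of a good subspace $A$, with $B$ and $\varphi$ as in the definition.
Choose $a_{r+1},\dots,a_{\ell-1},y$ independently in $B$. The $\ell$ vectors are independent with
probability at least $1/2$. Given this, their span $L$ is uniform in $\Gr[A,B]$ and, given $L$, the
vector $y$ is uniform in $L\setminus A$.

The mean of $(-1)^{f_L(y)+\varphi(y)}$ over $L\setminus A$ is $1$ if $f_L=\varphi|_L$. Otherwise its
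sum over $L$ vanishes, so the mean over $L\setminus A$ is at least $-1/(2^{\ell-r}-1)\geq-\xi/2$.
Consequently
$$
\E_{a_{r+1},\dots,a_{\ell-1},y\in B}\ F(a,y)(-1)^{\varphi(y)}\ \geq\ \xi/4\,.
$$
Apply \eqref{poisson} to each of the $\ell-r$ variables. The left-hand side becomes a sum of at most
$2^{r\ell}$ terms of the form
$$
\E_{a_{r+1},\dots,a_{\ell-1}\in W}\Big[(-1)^{\sum_j\theta_j(a_j)}\
\E_{y\in W}\,F(a,y)(-1)^{(\varphi+\theta)(y)}\Big]\,,\qquad\theta_j,\theta\in B^\perp\,.
$$
One of these is at least $\xi\,2^{-r\ell}/4$, and so
$$
\E_{a_{r+1},\dots,a_{\ell-1}\in W}\ \max_{\psi\in W^*}\Big|\E_{y\in W}\,F(a,y)(-1)^{\psi(y)}\Big|
\ \geq\ \frac{\xi\,2^{-r\ell}}4\,.
$$
Averaging over $a_1,\dots,a_r$ and using \eqref{good}, we obtain the proposition with
$\gamma=\delta^2\xi\,2^{-2r\ell}/64$. \qed

\section{Lists of influential labels}\label{app-lists}

The following form of the results of \cite{DMR} is used only in Thm.~\ref{colour}.

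\begin{prop}\label{lists}
For every $\delta>0$ there is $t\geq1$ such that one can attach to each finite set $A$ and each
$S\subseteq[4]^A$ a list $\Lambda(S)\subseteq A$ of size at most $t$, with the following property. Let
$\pi:A\to B$ and $\pi':A'\to B$ be $2$-to-$1$, and let $S\subseteq[4]^A$ and $S'\subseteq[4]^{A'}$ have
density at least $\delta$. Suppose that no pair $(s,s')\in S\times S'$ has $s(a)\neq s'(a')$ for all
$a,a'$ with $\pi(a)=\pi'(a')$. Then $\pi(\Lambda(S))$ meets $\pi'(\Lambda(S'))$.
\end{prop}

\begin{proof}
For a function $f$ on a product of finite sets, with Efron--Stein decomposition $f=\sum_Jf_J$ for the
uniform measure, put $\Inf_i^{\leq q}(f):=\sum_{J\ni i,\,|J|\leq q}\|f_J\|_2^2$. These numbers have sum
at most $q$ if $f$ takes values in $[0,1]$. Two facts are proved in \cite{DMR}.
\begin{enumerate}
\item There is a symmetric Markov operator $T$ on $[4]^2$, with all eigenvalues on the complement of
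the constants of modulus less than $1$, which moves $(i,j)$ to $(i',j')$ only if $\{i,j\}$ and
$\{i',j'\}$ are disjoint.
\item For such a $T$ and every $\delta>0$ there are $q\geq1$ and $\alpha>0$, independent of $B$, with
the following property. If $f,f':([4]^2)^B\to[0,1]$ have mean at least $\delta$ and
$\langle f,T^{\otimes B}f'\rangle=0$, then some $b\in B$ has $\Inf_b^{\leq q}(f)\geq\alpha$ and
$\Inf_b^{\leq q}(f')\geq\alpha$.
\end{enumerate}
Let $\Lambda(S):=\{a\in A:\Inf_a^{\leq2q}(1_S)\geq\alpha/2\}$, a set of size at most $4q/\alpha$.
Grouping the coordinates along the fibres of $\pi$ and $\pi'$ turns $1_S$ and $1_{S'}$ into functions
$f,f'$ on $([4]^2)^B$. By (1) and the hypothesis, $\langle f,T^{\otimes B}f'\rangle=0$. Take $b$ as in
(2). The component $(1_S)_J$ is part of the component $f_{\pi(J)}$, and $|J|\leq2|\pi(J)|$. Hence
$$
\alpha\leq\Inf_b^{\leq q}(f)\leq\sum_{a\in\pi^{-1}(b)}\Inf_a^{\leq2q}(1_S)\,,
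$$
so that $b\in\pi(\Lambda(S))$. In the same way $b\in\pi'(\Lambda(S'))$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKS}
B.~Barak, P.K.~Kothari, D.~Steurer, \textit{Small-Set Expansion in Shortcode Graph and the 2-to-2
Conjecture}, Proc. ITCS 2019.

\bibitem{BKM}
M.~Braverman, S.~Khot, D.~Minzer, \textit{On Rich 2-to-1 Games}, Proc. ITCS 2021.

\bibitem{CMNSW}
P.J.~Cameron, A.~Montanaro, M.W.~Newman, S.~Severini, A.~Winter, \textit{On the Quantum Chromatic
Number of a Graph}, Electron. J. Combin. 14 (2007), R81.

\bibitem{Ci}
L.~Ciardo, \textit{On the Quantum Chromatic Gap}, Proc. SODA 2026, [arXiv:2503.23207].

\bibitem{CM}
L.~Ciardo, A.~Mottet, \textit{On the Quantum Chromatic Gap II}, [arXiv:2610.40571].

\bibitem{DKKMS}
I.~Dinur, S.~Khot, G.~Kindler, D.~Minzer, M.~Safra, \textit{Towards a Proof of the 2-to-1 Games
Conjecture?}, Proc. STOC 2018, 376--389.

\bibitem{DMR}
I.~Dinur, E.~Mossel, O.~Regev, \textit{Conditional Hardness for Approximate Coloring}, SIAM J. Comput.
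39 (2009), 843--873.

\bibitem{Ha}
J.~H{\aa}stad, \textit{Some Optimal Inapproximability Results}, J. ACM 48 (2001), 798--859.

\bibitem{Kh}
S.~Khot, \textit{On the Power of Unique 2-Prover 1-Round Games}, Proc. STOC 2002, 767--775.

\bibitem{KMS17}
S.~Khot, D.~Minzer, M.~Safra, \textit{On Independent Sets, 2-to-2 Games, and Grassmann Graphs},
Proc. STOC 2017, 576--589.

\bibitem{KMS}
\bysame, \textit{Pseudorandom Sets in Grassmann Graph Have Near-Perfect Expansion}, Ann. of Math. 198
(2023), 1--92.

\bibitem{KP}
S.~Khot, A.K.~Ponnuswami, \textit{Better Inapproximability Results for MaxClique, Chromatic Number
and Min-3Lin-Deletion}, Proc. ICALP 2006, 226--237.

\bibitem{Me}
N.D.~Mermin, \textit{Simple Unified Form for the Major No-Hidden-Variables Theorems}, Phys. Rev. Lett.
65 (1990), 3373--3376.

\bibitem{Pe}
A.~Peres, \textit{Incompatible Results of Quantum Measurements}, Phys. Lett. A 151 (1990), 107--108.

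\bibitem{Raz}
R.~Raz, \textit{A Parallel Repetition Theorem}, SIAM J. Comput. 27 (1998), 763--803.

\bibitem{Tr}
L.~Trevisan, \textit{Non-Approximability Results for Optimization Problems on Bounded Degree
Instances}, Proc. STOC 2001, 453--461.

\end{thebibliography}
\end{document}
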